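# Groups preserving proper domains in flag manifolds: the exact obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galiay found a necessary condition for a group with three transverse limit points to preserve a proper domain in a self-opposite flag manifold. We find the exact obstruction to the existence of such groups, in every real flag manifold, self-opposite or not. It is the square of the longest Weyl element in the universal cover. When it vanishes, we construct Zariski-dense Borel Anosov groups preserving proper domains. We also give a necessary and sufficient condition for a given finitely generated transverse group to virtually preserve a proper domain. Finally, we prove a version of Galiay's convex core theorem in all self-opposite flag manifolds, and identify the geometric condition on the core that characterizes Anosov groups.

## 1. Introduction

### 1.1. Setting

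Let $G$ be a connected semisimple linear real Lie group without compact factors. Let $\mathfrak a$ be a Cartan subspace, $\Delta$ the simple restricted roots in Bourbaki's numbering, $w_0$ the longest Weyl element, and $\iota=-w_0$. Fix $\Theta\subset\Delta$ meeting every simple factor; a factor missed by $\Theta$ would act trivially. Put $P=P_\Theta$ and
$$\mathcal F=G/P_\Theta,\qquad \mathcal F^*=G/P_{\iota\Theta},\qquad \widehat{\mathcal F}=G/P_{\Theta\cup\iota\Theta},\qquad \mathcal B=G/P_\Delta .$$
We call $\mathcal F$ *self-opposite* if $\Theta=\iota\Theta$. We write $A\pitchfork A'$ if every point of $A$ is transverse to every point of $A'$. The *chart* of $z\in\mathcal F^*$ is the cell $\{x\in\mathcal F:x\pitchfork z\}$. A *proper domain* is a nonempty connected open subset of $\mathcal F$ whose closure lies in a chart.

The *limit set* $\Lambda\subset\widehat{\mathcal F}$ of $\Gamma<G$ consists of the points to which some sequence in $\Gamma$ converges locally uniformly on a chart of $\widehat{\mathcal F}$. Put $\delta(g)=\min_{\alpha\in\Theta}\alpha(\mu(g))$, where $\mu$ is the Cartan projection. For self-opposite $\mathcal F$ we use the following terms.

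- $\Gamma$ is *$P$-transverse* if $\delta\to\infty$ along every sequence of distinct elements, and distinct points of $\Lambda$ are transverse.
- $\Gamma$ is *$P$-Anosov* if it is finitely generated and $\delta$ grows at least linearly in word length. This agrees with the usual definition [KLP2, BPS]. *Borel Anosov* refers to $\Theta=\Delta$.
- A *transverse sphere* is a continuous map $S^2\to\mathcal F$ sending distinct points to transverse points.
- Let $o\in\mathcal F$ be the base point, $U^-$ the unipotent radical of the opposite parabolic, and $\mathcal U=\{u\in U^-:uo\pitchfork o\}$. Then $\mathcal F$ has *Property (I)* if no component of $\mathcal U$ is invariant under $u\mapsto u^{-1}$.

### 1.2. Previous results

Galiay [G1, Questions 1.1] asks when a transverse group preserves a proper domain, and which geometric condition then makes it Anosov. In projective space, invariant convex domains were studied by Benoist [Ben]. For self-opposite $\mathcal F$, Galiay proves the following.

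- [G1, Theorem 1.2]. If a group with three pairwise transverse limit points preserves a proper domain, then the type of such triples is an inversion-invariant component. In particular, Property (I) fails.
- [G1, Theorem 1.4]. In Shilov boundaries of tube type and even rank, some Zariski-dense Anosov surface groups preserve proper domains. An extension to self-opposite Nagano spaces, with Kassel and Morita, is announced in [G1, §7.2].
- [G1, Theorem 1.7]. In Shilov boundaries of tube type, finitely generated transverse groups with at least three limit points that preserve a proper domain are characterized by a cocompact action on a causally convex core with transverse ideal boundary. This does not distinguish the Anosov groups.

The obstruction is extended to a wider class of domains in certain Nagano spaces in [G2].

Dey, Greenberg and Riestenberg asked which flag manifolds have Property (I) [DGR, Question 2.4]. Building on [Tso, Dey, DGR, KT], Evans and Riestenberg [ER] treated split groups by constructing transverse spheres. They left the general non-split case open.

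### 1.3. New results

Let $\widetilde G$ be the universal cover of $G$. Let $\widetilde P$ be the preimage of $P$, and $\widetilde P^\circ$ its identity component.

**Theorem A.** *For every flag manifold $\mathcal F$, the following are equivalent.*

(a) *Some subgroup with three pairwise transverse limit points preserves a proper domain in $\mathcal F$.*

(b) *Some Zariski-dense subgroup preserves a proper domain in $\mathcal F$.*

(c) *Some Zariski-dense Borel Anosov free subgroup of rank two preserves a proper domain in $\mathcal F$.*

(d) *$w_0$ has a representative $w\in N_{\widetilde G}(\mathfrak a)$ with $w^2\in\widetilde P^\circ$.*

(e) *No simple factor of $(\mathfrak g,\Theta)$ appears in the table below.*

*If $\mathcal F$ is self-opposite, they are also equivalent to each of the following.*

(f) *$\mathcal F$ does not have Property (I).*

(g) *$\mathcal F$ contains a transverse sphere.*

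| $\mathfrak g$ | Condition on $\Theta$ |
|---|---|
| $\mathfrak{sl}_n(\mathbb R)$, $n\equiv2 \pmod 4$ | contains $n/2$ |
| $\mathfrak{so}(n,n+1)$, $n\equiv1,2\pmod 4$ | contains $n$ |
| $\mathfrak{sp}_{2n}(\mathbb R)$ | contains an odd index |
| $\mathfrak{so}(n,n)$, $n\equiv2\pmod4$, $n\ge6$ | contains $n-1$ or $n$ |
| $\mathfrak e_{7(7)}$ | contains $2$, $5$ or $7$ |
| $\mathfrak{su}(r,r)$, $\mathfrak{so}^*(4r)$ with $r\geq3$ odd; $\mathfrak e_{7(-25)}$ with $r=3$ | contains $r$ |
| $\mathfrak{sl}_n(\mathbb R)$, $n\equiv3,4,5\pmod 8$ | $\Theta=\Delta$ |

Galiay's theorem gives (a)⇒(f). The general converse, the criterion (d), the classification in the non-self-opposite case, and the classification of Property (I) for all real forms are new. For example, (c) holds for the full flag manifolds of $\mathrm{SL}_7(\mathbb R)$, $\mathrm{SU}(2,2)$ and split $E_8$, none of which is a Nagano space. The groups in (c) are free; I do not determine where closed surface groups can be used.

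The row $\mathfrak e_{7(7)}$ corrects the preprint [ER], which lists only the root $7$ and asserts that there is a transverse $3$-sphere for $\Theta=\Delta\smallsetminus\{7\}$. See Remark 3.4.

The next theorem concerns a given group. For $P$-transverse $\Gamma$, let $\Omega_\Gamma=\{x\in\mathcal F:x\pitchfork\Lambda\}$, an invariant open set.

**Theorem B.** *Let $\mathcal F$ be self-opposite, and let $\Gamma$ be infinite, finitely generated and $P$-transverse. The following are equivalent.*

1. *A finite-index subgroup of $\Gamma$ preserves a proper domain.*
2. *There are $x,z\in\Omega_\Gamma$ and a finite-index subgroup $\Gamma_1$ such that one component of $\{y\in\Omega_\Gamma:y\pitchfork z\}$ contains $\gamma x$ for all but finitely many $\gamma\in\Gamma_1$.*

*If $\Gamma$ is one-ended, they are also equivalent to:*

3. *Some component of $\Omega_\Gamma$ has a finite-index stabilizer in $\Gamma$.*

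For example, let $\Gamma$ be a $P$-transverse uniform lattice in a connected simple rank-one subgroup $H<G$. Then $H$ preserves every component of $\Omega_\Gamma$. So $\Gamma$ virtually preserves a proper domain if and only if $\Omega_\Gamma\neq\emptyset$.

For the last theorem, let $\mathcal F$ be self-opposite. Embed it as the orbit of the highest weight line in $\mathbb P(V)$, where $V$ is any irreducible proximal representation with an invariant symmetric form such that
$$x\pitchfork y\iff\langle x,y\rangle\ne0$$
(see [GGKW, §3]). One choice is the module generated by $\bigwedge^{\dim\mathfrak u}\mathfrak u$ in $\bigwedge^{\dim\mathfrak u}\mathfrak g$, where $\mathfrak u$ is the nilradical of $\mathfrak p$.

For a proper domain $\Omega$, put $\Omega^*=\{\xi:\xi\pitchfork\Omega\}$. Zimmer's invariant *Carathéodory metric* [Z] is
$$d_\Omega(x,y)=\max_{\xi,\eta\in\Omega^*}\log\left|\frac{\langle\xi,y\rangle\langle\eta,x\rangle}{\langle\xi,x\rangle\langle\eta,y\rangle}\right| .$$

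Suppose $\Gamma$ preserves $\Omega$. A *transverse core* is a nonempty, connected, invariant, relatively closed set $\mathcal C\subset\Omega$ whose ideal boundary $\overline{\mathcal C}\smallsetminus\mathcal C$ is pairwise transverse and contains all accumulation points of orbits of points of $\Omega$. We call it:

- *linearly convex* if it is a component of $\Omega\cap C$, for a compact convex subset $C$ of an affine chart of $\mathbb P(V)$;
- *weakly geodesic* if there is $R$ such that, for all $x,y\in\mathcal C$ and $0\le t\le d_\Omega(x,y)$, some $m\in\mathcal C$ satisfies $d_\Omega(x,m)\le t+R$ and $d_\Omega(m,y)\le d_\Omega(x,y)-t+R$.

The domain $\Omega$ is *dually convex* if each point of $\partial\Omega$ is non-transverse to some point of $\Omega^*$. Every invariant proper domain lies in an invariant dually convex proper domain [G1, §2].

**Theorem C.** *Let $\mathcal F$ be any self-opposite flag manifold, and let $\Gamma$ be an infinite discrete group preserving a proper domain $\Omega$.*

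1. *$\Gamma$ is finitely generated and $P$-transverse if and only if it acts cocompactly on a transverse core. If $\Omega$ is dually convex, the core can be chosen linearly convex.*
2. *Let $\mathcal C$ be any cocompact transverse core. Then $\Gamma$ is $P$-Anosov if and only if $\mathcal C$ is weakly geodesic.*

Part 2 answers Galiay's second question. It applies in particular to the causally convex cores of [G1, Theorem 1.7].

## 2. Preliminaries and stars

We use three standard facts.

**(F1)** For a domain $\Omega\subset\mathcal F$, the set $\Omega^*=\{\xi\in\mathcal F^*:\xi\pitchfork\Omega\}$ is compact, and its interior consists of the flags transverse to $\overline\Omega$. To see this, move a non-transverse pair by elements of $G$ near $1$. Thus $\Omega$ is proper exactly when $\Omega^*$ has interior. In that case its stabilizer acts properly on it [Z].

**(F2)** If $\Gamma$ preserves a proper domain $\Omega$, every limit point projects into $\overline\Omega$ and into $\Omega^*$. Indeed, these sets are closed, invariant and have interior, while charts are dense.

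**(F3)** If $\Gamma$ is $P$-transverse, every sequence of distinct elements has a subsequence converging to a point of $\Lambda$, locally uniformly on the chart of a point of $\Lambda$. This follows from the Cartan decomposition. Hence the translates of a nonempty compact subset of $\Omega_\Gamma$ accumulate exactly on $\Lambda$.

The proof of Theorem A passes through a finite configuration.

**Definition.** A *$k$-star* in $\mathcal F$ consists of a connected set $D\subset\mathcal F$, a flag $z\in\mathcal F^*$, and pairwise transverse $p_1,\dots,p_k\in\mathcal B$, whose projections $x_i\in\mathcal F$ and $\xi_i\in\mathcal F^*$ satisfy
$$x_i\in\overline D,\qquad D\pitchfork\{z,\xi_1,\dots,\xi_k\},\qquad x_i\pitchfork z .$$

Products of $k$-stars are $k$-stars, and stars project to stars when $\Theta$ is made smaller. If $D$ and $k+1$ flags satisfy the conditions not involving $z$, then taking $z=\xi_{k+1}$ gives a $k$-star.

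Finitely many pairwise transverse points of $\widehat{\mathcal F}$ have pairwise transverse lifts to $\mathcal B$. Indeed, the product of the fibres is a connected analytic manifold, and each transversality condition fails only on a proper analytic subset. This gives the following lemma.

**Lemma 2.1.** *Condition (a) gives a $3$-star in $\mathcal F$. A transverse sphere in $\widehat{\mathcal F}$ gives a $4$-star in $\mathcal F$.*

*Proof.* In the first case, let $D$ be the invariant domain, lift the three limit points, and use (F2). In the second, lift five points of the sphere, and let $D$ be the projection of their complement in the sphere. ∎

## 3. The obstruction

Let $Z=Z_{\widetilde G}(\mathfrak a)$, and let $\mathcal W$ be the coset of $Z$ representing $w_0$. Then $Z\cup\mathcal W$ is a group. Let $N<\widetilde G$ be the connected subgroup corresponding to the positive roots, so that $ZN$ is the stabilizer of the base point $p_0\in\mathcal B$. Since $\widetilde P/ZN$ is connected, $\widetilde P=Z\widetilde P^\circ$. Likewise $\widetilde L=Z\widetilde L^\circ$ for the Levi factor $\widetilde L$ of $\widetilde P$.

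The next proof uses relative positions of lifted flags, an idea developed for oriented flags in [ST].

**Proposition 3.1.** *If $\mathcal F$ has a $3$-star, then (d) holds.*

*Proof.* Choose a section $\sigma$ of the covering $\widetilde G/\widetilde P^\circ\to\mathcal F$ over the chart of $z$. Since $\widetilde P=Z\widetilde P^\circ$, there are $g_i\in\widetilde G$ with $g_ip_0=p_i$ and $g_i\widetilde P^\circ=\sigma(x_i)$. The Bruhat decomposition gives, for $i\ne j$,
$$g_i^{-1}g_j\in Nw_{ij}N,\qquad w_{ij}\in\mathcal W,\qquad w_{ji}=w_{ij}^{-1}.$$

Let $A$ be the chart of the base point of $\mathcal F^*$. Its preimage is a disjoint union of sheets, each containing exactly one point above $w_0o$. The connected group $N$ preserves each sheet. So $g_i^{-1}\sigma(x_j)$ lies in the sheet of $w_{ij}\widetilde P^\circ$.

For $\{i,j,k\}=\{1,2,3\}$, the connected set $g_i^{-1}\sigma(D\cup\{x_j,x_k\})$ lies above $A$, hence in one sheet. Therefore
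$$w_{ij}Z_1=w_{ik}Z_1,\qquad\text{where } Z_1=Z\cap\widetilde P^\circ. \tag{1}$$

Put $w=w_{12}$ and $Z_2=w^{-1}Z_1w$. Both $Z_1$ and $Z_2$ are normal in $Z$, and conjugation by any element of $\mathcal W$ exchanges them. Thus $Z_1Z_2$ is normal in $Z\cup\mathcal W$. Modulo this subgroup, (1) and its inverse give
$$w_{12}\equiv w_{13}\equiv w_{23}\equiv w_{21}.$$
Hence $w^2=c_1c_2$ with $c_i\in Z_i$. Conjugating by $w$ gives $w^2\equiv w^{-1}c_1w$ in $Z/Z_1$. Consequently
$$(wc_1^{-1})^2=w^2\,(w^{-1}c_1^{-1}w)\,c_1^{-1}\in Z_1\subset\widetilde P^\circ. \qquad∎$$

**Proposition 3.2.** *If $\mathcal F$ is self-opposite, then (g)⇒(f)⇒(d).*

*Proof.* Move one point of the sphere to $w_0o$. The other points are $u_so$, with $u_s\in U^-$ depending continuously on $s\in\mathbb R^2$. The map $(s,t)\mapsto u_s^{-1}u_t$ sends the connected space of distinct pairs into $\mathcal U$. Its image is invariant under inversion, which proves (f).

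Now regard $U^-$ and the unipotent radical $U$ of $P$ as subgroups of $\widetilde G$. Each $u\in\mathcal U$ factors uniquely and continuously as $u_1\nu(u)u_2$, with $u_1,u_2\in U$ and $\nu(u)\in\mathcal W\widetilde L$. Since $\mathcal W$ normalizes $\widetilde L$, we have $\nu(u^{-1})=\nu(u)^{-1}$.

If $u$ and $u^{-1}$ lie in the same component, then $\nu(u)^2\in\widetilde L^\circ$. The coset $\nu(u)\widetilde L^\circ$ contains some $w\in\mathcal W$, and $w^2\in\widetilde L^\circ\subset\widetilde P^\circ$. ∎

**Proposition 3.3.** *(d)⇒(e).*

*Proof.* Condition (d) passes to simple factors. Suppose that $w^2\in\widetilde P^\circ$ for a pair in the table.

*The first six rows.* Let $\alpha\in\Theta$ be a root named in the row. The parabolic $\mathfrak p_{\{\alpha\}}$ is self-opposite, and its complexification is maximal. The corresponding fundamental representation is, respectively:

- $\bigwedge^{n/2}\mathbb C^n$;
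- the spin representation;
- an odd primitive exterior power;
- a half-spin representation;
- the representation of $E_7$ of highest weight $\varpi_2$, $\varpi_5$ or $\varpi_7$;
- $\bigwedge^r\mathbb C^{2r}$, a half-spin representation of $D_{2r}$, or the $56$-dimensional representation of $E_7$.

Each has an invariant symplectic form $\omega$ [Bou, VIII, Table 1]. Let $v$ be a highest weight vector. We have $\mathfrak p_{\{\alpha\}}=\mathbb RX\oplus[\mathfrak p_{\{\alpha\}},\mathfrak p_{\{\alpha\}}]$ for some $X\in\mathfrak a$, so $\widetilde P^\circ$ acts on $v$ by positive scalars. Thus $w^2v=\lambda v$ with $\lambda>0$. Since $wv$ is a lowest weight vector,
$$0\ne\omega(v,wv)=\omega(wv,w^2v)=-\lambda\,\omega(v,wv),$$
a contradiction.

*The last row.* Here $\widetilde P^\circ=\exp(\mathfrak a)N$. Write $w=k\exp Y$ with $k\in\mathrm{Spin}(n)$ and $Y\in\mathfrak a$. Then $k^2=1$. The image of $k$ in $\mathrm{SO}(n)$ is an antidiagonal involution, so its trace is $0$ or $\pm1$. Its $(-1)$-eigenspace therefore has even dimension $2j\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.

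For $n\equiv3,4,5\pmod8$, this forces $j$ to be odd. But $k=\pm e_1\cdots e_{2j}$ in the Clifford algebra, for an orthonormal basis of that eigenspace. So $k^2=(-1)^j=-1$, a contradiction. ∎

**Remark 3.4.** The $E_7$ correction can be checked directly. The numbers $\langle\varpi_i,2\rho^\vee\rangle$ are $34,49,66,96,75,52,27$, so $\varpi_2,\varpi_5,\varpi_7$ are symplectic. A transverse sphere for one of these roots would lift to vectors $v(s)$ in the corresponding real representation. Then $\omega(v(s),v(t))$ would be a nowhere zero antisymmetric function on the connected space of distinct pairs, which is impossible.

## 4. Constructing stars

Call a simple Lie algebra *basic* if it has real rank one and is not $\mathfrak{sl}_2(\mathbb R)$, or if it is one of
$$\mathfrak{so}(2,4)\cong\mathfrak{su}(2,2),\qquad\mathfrak{so}(3,4),\qquad\mathfrak{so}(4,4),\qquad\mathfrak g_{2(2)}.$$
All of these have $w_0=-1$, and their full flag manifolds contain transverse spheres. In rank one this is clear.

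In the other cases we use the construction of Evans and Riestenberg [ER]. Let a unit quaternion $q$ act on $\mathbb R^{p,4}=\mathbb R^p\oplus\mathbb H$ by $(a,b)\mapsto(a,qb)$. For $q\ne1$ and a nonzero null vector $v=(a,b)$,
$$\langle v,qv\rangle=(1-\operatorname{Re}q)|b|^2>0 .$$
So every isotropic subspace $E$ pairs nondegenerately with $qE$, and the orbits of isotropic flags are transverse $3$-spheres. For $p=3$ this action is by automorphisms of the split octonions, and its orbits in the full flag manifold of $G_2$ are transverse as well [ER].

For $X\in\mathfrak g$ with $\operatorname{ad}X$ real diagonalizable, let $\mathfrak p(X)$ be the sum of its nonnegative eigenspaces. The type $\Theta(X)$ of this parabolic is the set of simple roots not vanishing on the dominant conjugate of $X$.

**Lemma 4.1.** *Let $\mathfrak h\subset\mathfrak g$ be a direct sum of basic algebras, and let $X$ lie in a Cartan subspace of $\mathfrak h$. If $\Theta=\iota\Theta\subset\Theta(X)$, then $\mathcal F$ contains a transverse sphere.*

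*Proof.* Mapping $S^2$ diagonally to the factors gives a transverse sphere in the full flag manifold of $\mathfrak h$. Choose positive roots of $\mathfrak h$ making $X$ dominant. The corresponding minimal parabolic subgroup normalizes $\mathfrak p(X)$, so this flag manifold maps equivariantly to $G/P_{\Theta(X)}$.

Since $w_0=-1$ for $\mathfrak h$, the standard transverse pair maps to the transverse pair $(\mathfrak p(X),\mathfrak p(-X))$. The map therefore preserves transversality. Compose it with the projection to $\mathcal F$. ∎

**Proposition 4.2.** *If $\mathcal F$ is self-opposite, then (e)⇒(g).*

*Proof.* We may assume that $\mathfrak g$ is simple, of real rank at least two, and not basic. We go through the classification and give $\mathfrak h$ and $X$. The element $X$ is generic unless specified otherwise.

**Algebras with a subalgebra $\mathfrak h$ of full real rank.** In the following cases $\Theta(X)=\Delta$:

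- $\mathfrak{sp}(p,q)\supset\mathfrak{sp}(1,1)^p$, for $p\le q$;
- $\mathfrak e_{6(-14)}\supset\mathfrak{so}(2,8)\supset\mathfrak{so}(2,4)$;
- $\mathfrak e_{8(8)}\supset\mathfrak{so}(8,8)\supset\mathfrak{so}(4,4)^2$;
- $\mathfrak f_{4(4)},\mathfrak e_{6(2)},\mathfrak e_{7(-5)},\mathfrak e_{8(-24)}$, which have restricted type $F_4$ and whose long roots generate $\mathfrak{so}(4,4)$.

**Other algebras with a regular $X$.**

- For complex $\mathfrak g$, use the principal $\mathfrak{sl}_2(\mathbb C)$.
- For $\mathfrak{sl}_n(\mathbb H)$, use $\mathfrak{sl}_2(\mathbb H)^{\lfloor n/2\rfloor}$.
- For $\mathfrak e_{6(-26)}$, use the $\mathfrak{so}(1,9)$ of the highest restricted root. Its coroot is regular in $A_2$.
- For $\mathfrak e_{6(6)}$, use $\mathfrak{so}(4,4)\subset\mathfrak f_{4(4)}$. Its Cartan subspace is the fixed space of the diagram involution, which contains the regular element $\rho^\vee$.

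**The algebra $\mathfrak e_{7(7)}$.** In Bourbaki's coordinates, $\alpha_2=e_1+e_2$, $\alpha_5=e_4-e_3$ and $\alpha_7=e_6-e_5$. Put
$$(f_1,f_2,f_3,f_4)=(e_1-e_2,\ e_3+e_4,\ e_5+e_6,\ e_7-e_8).$$
The roots orthogonal to $\alpha_2,\alpha_5,\alpha_7$ are $\pm f_i$ and $\frac12(\pm f_1\pm f_2\pm f_3\pm f_4)$. They generate $\mathfrak{so}(4,4)$, whose Cartan subspace is the common kernel of these three simple roots. Choose $X$ there with the other four simple roots positive. Then $\Theta(X)=\{1,3,4,6\}$.

**The algebra $\mathfrak{sp}_{2n}(\mathbb R)$.** Use $\lfloor n/2\rfloor$ copies of $\mathfrak{sl}_2(\mathbb C)\subset\mathfrak{sp}_4(\mathbb R)$. Then $X=(t_1,t_1,t_2,t_2,\dots)$, with a final $0$ if $n$ is odd. So $\Theta(X)$ consists of all even indices.

**The algebras $\mathfrak{su}(r,q)$ with $r\le q$, $\mathfrak{so}^*(2n)$ and $\mathfrak e_{7(-25)}$.** In $\mathfrak{su}(r,q)$ use $\mathfrak{su}(2,2)^{\lfloor r/2\rfloor}$, adding $\mathfrak{su}(1,2)$ if $r$ is odd and $q>r$. This has full real rank unless $r=q$ is odd, in which case $\Theta(X)=\Delta\smallsetminus\{r\}$.

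The same subalgebras handle $\mathfrak{so}^*(2n)$, through the inclusion of $\mathfrak{su}(\lfloor n/2\rfloor,\lceil n/2\rceil)$. In $\mathfrak e_{7(-25)}$, use $\mathfrak{so}(2,4)$ inside the Levi factor $\mathfrak{so}(2,10)$. Then $X$ is conjugate to $(t_1,t_2,0)$, and $\Theta(X)=\{1,2\}$.

**The algebra $\mathfrak{so}(p,q)$, $2\le p\le q$.** Write $p=4m+j$ with $0\le j\le3$, and $q=4m+l$. Start with $\mathfrak{so}(4,4)^m$.

- If $j=0$, this has full real rank.
- If $j>0$ and $l\ge4$, add $\mathfrak{so}(j,4)$. If $(j,l)=(1,3)$, add $\mathfrak{so}(1,3)$. Both give full real rank.
- If $(j,l)=(1,2)$, add nothing. If $(j,l)=(2,3)$, add $\mathfrak{so}(1,3)$. In both cases $X$ has one zero coordinate in $B_p$, so $\Theta(X)=\Delta\smallsetminus\{p\}$.
- If $(j,l)=(2,2)$, add nothing. Then $\Theta(X)=\Delta\smallsetminus\{p-1,p\}$.
- If $(j,l)=(1,1)$, add nothing. If $(j,l)=(3,3)$ and $m\ge1$, replace one factor by $\mathfrak{so}(3,4)\oplus\mathfrak{so}(4,3)$. In both cases $X$ has one zero coordinate in $D_p$, so it is regular.

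The remaining algebra $\mathfrak{so}(3,3)$ is $\mathfrak{sl}_4(\mathbb R)$.

**The algebra $\mathfrak{sl}_n(\mathbb R)$.** Write $\mathbb R^n=(\mathbb R^{4,4})^m\oplus R$, where for $n\equiv0,1,\dots,7\pmod 8$ the summand $R$ is, respectively,
$$0,\quad\mathbb R,\quad\mathbb R^2,\quad\mathbb R^3,\quad\mathbb R^{1,3},\quad\mathbb R^{1,3}\oplus\mathbb R,\quad\mathbb R^{2,4},\quad\mathbb R^{3,4}.$$
Let $\mathfrak h$ be the sum of the orthogonal algebras of the indefinite summands. If $n\equiv0,1,7$, then $X$ is regular. Otherwise its only repeated eigenvalue is $0$, of multiplicity two or three, and $\Theta(X)=\Delta\smallsetminus\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$.

It remains to treat $n\equiv3,4,5$ when $\Theta$ omits $k$ and $n-k$ for some $k<\lfloor n/2\rfloor$. Write $\mathbb R^n=\mathbb C^2\oplus\mathbb R^{n-4}$. Use $\mathfrak{sl}_2(\mathbb C)$ on the first summand and the regular construction on the second. Place the positive double eigenvalue of the first summand in positions $k,k+1$. Then $\Theta(X)=\Delta\smallsetminus\{k,n-k\}$. ∎

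Some non-self-opposite flag manifolds satisfy (e) although $\widehat{\mathcal F}$ contains no transverse sphere. They need a separate construction.

**Proposition 4.3.** *If (e) holds, then $\mathcal F$ has a $4$-star.*

*Proof.* We may assume that $\mathfrak g$ is simple. If $\Theta\cup\iota\Theta$ is not in the table, apply Proposition 4.2 and Lemma 2.1.

Otherwise $\mathfrak g=\mathfrak{sl}_n(\mathbb R)$ with $n\equiv3,4,5\pmod8$, and $\Theta$ omits some $k\ne n/2$. It suffices to treat $\Theta=\Delta\smallsetminus\{k\}$; call this case $(n,k)$. Taking annihilators shows that $(n,k)$ and $(n,n-k)$ are equivalent.

We first treat three small cases. In each we give $D$ and five full flags, the fifth of which supplies $z$.

*Case $(3,2)$.* Let $D\subset\mathbb{RP}^2$ be the interior of a conic. Take five points of the conic with their tangent lines.

*Case $(4,3)$.* Identify $\mathbb R^4$ with $\mathbb C^2$, and let $h:\mathbb{RP}^3\to\mathbb{CP}^1$ be the open map $x\mapsto\mathbb Cx$. Let $E$ be an open ellipsoid so small that $h(E)$ is not dense. Put
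$$D=\{(x,\mathbb Cx):x\in E\}.$$
The boundary of $h(E)$ is infinite; choose five points $L_i$ on it. Each real projective line $\mathbb P(L_i)$ meets $\overline E$ and misses $E$. It is therefore tangent to $E$ at a point $y_i$, and lies in the tangent hyperplane $H_i$ there.

Distinct complex lines are complementary, and $H_i$ meets $\overline E$ only at $y_i$. So the flags $(y_i,L_i,H_i)$ are pairwise transverse, and $D\pitchfork(L_i,H_i)$. Also $(y_i,L_i)\in\overline D$.

*Case $(5,3)$.* Write $\mathbb R^5=\mathbb R^{2,3}\supset\mathbb R^{1,3}$. Let $\Sigma\cong S^2$ be the set of null lines of $\mathbb R^{1,3}$. Distinct points of $\Sigma$ are not orthogonal. Choose five points $y_i\in\Sigma$ and isotropic planes $L_i\supset y_i$. Put
$$D=\{(y,L,y^\perp):\ y\in\Sigma\smallsetminus\{y_1,\dots,y_5\},\ L/y\text{ is a positive line in }y^\perp/y\}.$$
Since $y^\perp/y$ has signature $(1,2)$, this is an open disc bundle over a connected base. Its closure contains each $(y_i,L_i,y_i^\perp)$.

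For a point of $D$, write $L=y\oplus\mathbb Rv$ and $L_i=y_i\oplus\mathbb Ru$, with $u,v\in(y\oplus y_i)^\perp\cong\mathbb R^{1,2}$. The vector $v$ is positive and $u$ is null, so $\langle u,v\rangle\neq0$. Hence $L$ pairs nondegenerately with $L_i$, and $D\pitchfork(y_i,L_i^\perp,y_i^\perp)$.

The same computation shows that, given $L_i$, only one of the circle of choices for $L_j$ pairs degenerately with it. So the flags $(y_i,L_i,L_i^\perp,y_i^\perp)$ can be chosen pairwise transverse.

*The general case.* By duality we now have the cases $(3,1)$, $(4,1)$ and $(5,2)$, and we may assume $k<n/2$. Choose one of these cases $(m,l)$ and a set $I\subset\{1,\dots,n\}$ of size $m$ as follows.

- If $k<\lfloor n/2\rfloor$, take $(m,l)=(4,1)$ and $I=\{k,k+1,n-k,n-k+1\}$.
- If $k=(n-1)/2$, take $(m,l)=(3,1)$ or $(5,2)$ so that $m\equiv n\pmod8$. Let $I$ consist of the $m$ middle integers.

Then $n-m\equiv0,\pm1\pmod8$. So the full flag manifold of $\mathbb R^{n-m}$ has a $4$-star, the conditions being vacuous if $n-m\le1$.

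Put $a(j)=|I\cap[1,j]|$. We have $a(n-j)=m-a(j)$, and $a(j)=l$ only for $j=k$. For flags $E$ in $\mathbb R^m$ and $F$ in $\mathbb R^{n-m}$, define
$$(E\oplus F)^j=E^{a(j)}\oplus F^{\,j-a(j)} .$$
This formula defines compatible maps on full flags, on flags with the dimensions $l$ and $k$ omitted, and on the opposite flags. These maps preserve transversality because $a(n-j)=m-a(j)$. They send the product of the two stars to a star for $(n,k)$. ∎

## 5. From stars to groups

We use three known results.

- If two regular hyperbolic elements have four pairwise transverse attracting and repelling full flags, then all sufficiently large powers of them freely generate a Borel Anosov group [KLP1, Theorem 7.40].
- Anosov representations form an open set and have finite kernel [GW].
- The pairs generating Zariski-dense subgroups contain a nonempty Zariski-open set, and so are dense in $G\times G$ [BGGT, Theorem 4.1].

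**Proposition 5.1.** *If $\mathcal F$ has a $4$-star, then (c) holds.*

*Proof.* Index the star by $S=\{a,a^{-1},b,b^{-1}\}$. Enlarge $D$ to a component of the open set of flags transverse to $z$ and to all $\xi_s$.

Fix $X$ in the open Weyl chamber. For $s=a,b$, let $\phi_s^t$ be a conjugate of $\exp(tX)$ with attracting flag $p_s$ and repelling flag $p_{s^{-1}}$. Put $\phi^t_{s^{-1}}=\phi_s^{-t}$. As $t\to+\infty$, the maps $\phi_s^t$ converge locally uniformly to $x_s$ on the chart of $\xi_{s^{-1}}$, and to $\xi_s$ on the chart of $x_{s^{-1}}$. In exponential coordinates they are diagonal linear contractions.

*Step 1: neighbourhoods.* Put $F_s=\{z\}\cup\{\xi_r:r\ne s\}$, so that $x_s\pitchfork F_s$. Since $x_s\in\overline D$, we can choose $y_s\in D$ so close to $x_s$ that the compact set
$$R_s=\{\phi_s^ty_s:t\ge0\}\cup\{x_s\}$$
is transverse to $F_s$. Let $K\subset D$ be a compact connected set with nonempty interior that contains all four $y_s$. Then $K\cup R_s\pitchfork F_s$.

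By compactness, there are compact neighbourhoods $V_0$ of $z$ and $V_r$ of $\xi_r$, and open sets $W_s\supset K\cup R_s$, such that
$$W_s\pitchfork Y_s,\qquad\text{where } Y_s=V_0\cup\bigcup_{r\ne s}V_r .$$

*Step 2: joining $K$ to its translates.* For $T>0$ define
$$E_s=K\ \cup\ \{\phi_s^ty_s\}_{0\le t\le T/2}\ \cup\ \phi_s^{T/2}K\ \cup\ \{\phi_s^ty_{s^{-1}}\}_{T/2\le t\le T}\ \cup\ \phi_s^TK .$$
Consecutive pieces meet, so $E_s$ is compact and connected. Its first two pieces lie in $W_s$. The other three lie in $\bigcup_{t\ge T/2}\phi_s^tK$, which shrinks to $x_s$ as $T\to\infty$. So $E_s\subset W_s$ for large $T$. The definition also gives $E_s=\phi_s^TE_{s^{-1}}$.

Fix a large integer $T$, and put $\gamma_s=\phi_s^T$. Since $Y_{s^{-1}}\pitchfork x_{s^{-1}}$, we have, for every $s\in S$,
$$\gamma_sY_{s^{-1}}\subset\operatorname{int}V_s,\qquad E_s\subset W_s\cap\gamma_sW_{s^{-1}},\qquad\gamma_sK\cap\operatorname{int}E_s\ne\emptyset. \tag{2}$$
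With all the sets fixed, these conditions are open in $(\gamma_a,\gamma_b)$, where $\gamma_{s^{-1}}=\gamma_s^{-1}$. By the quoted results, a small perturbation retains (2) and makes $\Gamma=\langle\gamma_a,\gamma_b\rangle$ free of rank two, Borel Anosov and Zariski dense.

*Step 3: the domain.* By induction using the first condition in (2), a reduced word beginning with $r$ maps $V_0$ into $V_r$. Separating the words that begin with $s$ from the others gives
$$\Gamma V_0\subset Y_s\cup\gamma_sY_{s^{-1}} .$$
So the open set $O_s=W_s\cap\gamma_sW_{s^{-1}}$ is transverse to $\Gamma V_0$.

Let $O$ be the component of $O_a\cup O_b$ containing the connected set $E_a\cup E_b$. By the last condition in (2), $O$ meets both $\gamma_aO$ and $\gamma_bO$. Hence $\Omega=\Gamma O$ is open, connected and invariant. It is transverse to $V_0$, so it is proper by (F1). ∎

**Proof of Theorem A.** Clearly (c)⇒(b). A Zariski-dense group contains a loxodromic element [BL], so it has a limit point. The orbit of that point is Zariski dense in $\widehat{\mathcal F}$, and therefore contains three pairwise transverse points. Thus (b)⇒(a).

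Lemma 2.1 and Propositions 3.1, 3.3, 4.3 and 5.1 give (a)⇒(d)⇒(e)⇒(c). In the self-opposite case, Propositions 4.2 and 3.2 give (e)⇒(g)⇒(f)⇒(d). ∎

## 6. Proof of Theorem B

Passing to a finite-index subgroup changes neither $\Lambda$ nor $\Omega_\Gamma$. Below, $S$ is a finite symmetric generating set containing $1$.

**1⇒2 and 1⇒3.** Let $\Omega$ be the proper domain, and take $x\in\Omega$ and $z\pitchfork\overline\Omega$. By (F2), $\Omega\subset\Omega_\Gamma$ and $z\in\Omega_\Gamma$. In both statements, take the component containing $\Omega$.

**3⇒2 for one-ended $\Gamma$.** We may assume that $\Gamma$ preserves a component $U$ of $\Omega_\Gamma$. Take $x,z\in U$, and a compact connected $K\subset U$ containing $Sx$. By (F3), $gK\pitchfork z$ for all $g$ outside a finite set.

The complement of that finite set in the Cayley graph has a component with cofinite vertex set $A$. Since $gsx\in gK\cap gsK$ for $s\in S$, the set $AK$ is connected. It lies in $\Omega_\Gamma$, is transverse to $z$, and contains $Ax$.

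**2⇒1.** We may assume $\Gamma_1=\Gamma$. Let $D$ be the given component, and $U$ the component of $\Omega_\Gamma$ containing it. Every translate of $D$ meets $D$, so $U$ is invariant and contains $\Gamma x$.

Choose a connected open set $K\Subset U$ containing $Sx$. By the hypothesis and (F3), there is a nonempty finite $F\subset\Gamma$ such that
$$gx\in D\quad\text{and}\quad g\overline K\pitchfork z\qquad\text{for all } g\notin F.$$
Choose a connected open set $Q\Subset D$ containing $(FS\smallsetminus F)x$. Then $\gamma\overline Q\pitchfork z$ holds for $\gamma=1$, and for all but finitely many other $\gamma$.

As in the combination theorem of [DKL], we now use Malcev's theorem that finitely generated linear groups are residually finite. It gives a finite-index subgroup $\Gamma'$ such that:

- $\gamma\overline Q\pitchfork z$ for every $\gamma\in\Gamma'$;
- the sets $\gamma FS$, for $\gamma\in\Gamma'$, are pairwise disjoint.

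Put $A=\Gamma\smallsetminus\Gamma'F$ and $\Omega=AK\cup\Gamma'Q$. This set is open and $\Gamma'$-invariant. By (F3), its closure lies in $A\overline K\cup\Gamma'\overline Q\cup\Lambda$, which is transverse to $z$.

It remains to prove that $\Omega$ is connected. The set $FS\smallsetminus F$ is nonempty and lies in $A$, so each $\gamma Q$ with $\gamma\in\Gamma'$ meets $AK$. Join any two elements of $A$ by a path in the Cayley graph. Consecutive vertices in $A$ give intersecting translates of $K$. A maximal run of vertices outside $A$ lies in a single $\gamma F$. The vertices just before and after the run lie in $\gamma(FS\smallsetminus F)$, so their translates of $K$ both meet $\gamma Q$. Thus $\Omega$ is connected. ∎

## 7. Proof of Theorem C

Give $V$ a Euclidean norm adapted to the Cartan decomposition, and put $\ell(g)=\log\|g\|\geq0$. Then [GGKW, §3]
$$\delta(g)=2\ell(g)-\log\|{\wedge^2}g\|. \tag{3}$$
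Every nonempty open subset of $\mathcal F$ spans $V$, and $\langle x,x\rangle=0$ for $x\in\mathcal F$. The adjoint of $g$ for the invariant form is $g^{-1}$, so $\ell(g^{-1})=\ell(g)+O(1)$.

Call a limit of $\gamma_n/\|\gamma_n\|$, with $\gamma_n\in\Gamma$ distinct, a *limit map*. By (3), $\delta\to\infty$ on $\Gamma$ exactly when all limit maps have rank one. In that case their images are exactly the points of $\Lambda$. The kernel of a limit map is then $b^\perp$, where $b\in\Lambda$ is the image of a limit map of $(\gamma_n^{-1})$.

### Part 1

**Suppose that $\mathcal C$ is a cocompact transverse core.** Choose a relatively compact open $W\subset\mathcal C$ with $\Gamma W=\mathcal C$. The set $\{\gamma:\gamma W\cap W\ne\emptyset\}$ is finite by properness of the action. It generates $\Gamma$ because $\mathcal C$ is connected.

Let $T=\lim\gamma_n/\|\gamma_n\|$ be a limit map. Discreteness gives $\|\gamma_n\|\to\infty$, so
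$$\langle Tu,Tv\rangle=\lim\|\gamma_n\|^{-2}\langle u,v\rangle=0\qquad\text{for all }u,v\in V.$$
For $x\in\Omega\smallsetminus\mathbb P(\ker T)$, the point $Tx=\lim\gamma_nx$ lies in the ideal boundary of $\mathcal C$. Any two such points are non-transverse, hence equal. Since these $x$ span $V$, the map $T$ has rank one, with image in the ideal boundary. So $\Gamma$ is $P$-transverse.

**Suppose that $\Gamma$ is finitely generated and $P$-transverse.** Choose a compact connected $K\subset\Omega$ containing a point and its images under the generators. By (F2) and (F3), $\Gamma K$ is a cocompact transverse core. Its closure $X=\Gamma K\cup\Lambda$ is compact and connected.

Assume now that $\Omega$ is dually convex. Choose $z\pitchfork\overline\Omega$, and regard $\overline\Omega$ as a subset of the affine hyperplane $\langle z,\cdot\rangle=1$. Let $C$ be the convex hull of $X$. Since $X$ is connected, each element of $\Gamma$ maps the cone over $X$ to itself or to its negative. So $C$ is invariant in $\mathbb P(V)$.

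We claim that $C\cap\partial\Omega=\Lambda$. Let $x=\sum t_ix_i\in\partial\Omega$ be a convex combination of distinct $x_i\in X$, with all $t_i>0$. Choose $\xi\in\Omega^*$ with $\langle\xi,x\rangle=0$. The function $\langle\xi,\cdot\rangle$ has a constant strict sign on $\Omega$. It must therefore vanish at every $x_i$, so all $x_i$ lie in $\Lambda$.

For $a\in\Lambda$, let $\epsilon(a)$ be the sign of $\langle a,\cdot\rangle$ on $\Omega$. For distinct $a,b\in\Lambda$, the nonzero number $\langle a,b\rangle$ has sign $\epsilon(a)$, and by symmetry also sign $\epsilon(b)$. So $\epsilon$ is constant, and all terms in
$$0=\langle x,x\rangle=\sum_{i\ne j}t_it_j\langle x_i,x_j\rangle$$
have the same strict sign. Hence there is only one $x_i$, which proves the claim.

The component $\mathcal C$ of $C\cap\Omega$ containing $\Gamma K$ is therefore a linearly convex transverse core, with ideal boundary $\Lambda$.

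To prove cocompactness, let $x\in\mathcal C$. The function $\langle x,\cdot\rangle$ vanishes at $x\in C$. Since $X$ is connected, it vanishes somewhere on $X$. It does not vanish on $\Lambda$, so it vanishes on some translate of $K$. Thus the orbit of $x$ meets
$$\{y\in\overline{\mathcal C}:\langle y,k\rangle=0\text{ for some }k\in K\}.$$
This set is compact and misses $\Lambda$, so it is a compact subset of $\mathcal C$.

### Part 2

By Part 1, $\Gamma$ is $P$-transverse. Fix $x=[v]\in\mathcal C$. The formula
$$\nu(u)=\max_{\xi\in\Omega^*}\left|\frac{\langle\xi,u\rangle}{\langle\xi,v\rangle}\right|$$
defines a norm on $V$, because $\Omega^*$ is compact and spans $V$. Invariance of $\Omega^*$ gives
$$d_\Omega(x,\gamma x)=\log\nu(\gamma v)+\log\nu(\gamma^{-1}v).$$
Since $x\pitchfork\Lambda$, no limit map kills $v$. So $\|\gamma v\|$ is comparable to $\|\gamma\|$, and
$$d_\Omega(x,\gamma x)=2\ell(\gamma)+O(1).$$
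The core lies within bounded distance of $\Gamma x$. It is therefore weakly geodesic exactly when the following holds for some $c\geq0$.

**(W)** For every $\gamma\in\Gamma$ and $0\le t\le\ell(\gamma)$, there is a factorization $\gamma=gh$ in $\Gamma$ with $\ell(g)\le t+c$ and $\ell(h)\le\ell(\gamma)-t+c$.

**Assume (W).** Such a factorization has $\ell(g)\ge t-c$ and $\ell(g)+\ell(h)\le\ell(\gamma)+2c$. By (3),
$$\delta(\gamma)\ge\delta(g)+\delta(h)-4c.$$
Fix $t$ so large that $\ell(g)\ge t-c$ implies $\delta(g)\ge4c+1$ for $g\in\Gamma$. Then every $\gamma$ with $\ell(\gamma)\ge t$ factors as $gh$, with $\ell(g)\le t+c$ and $\delta(h)\le\delta(\gamma)-1$.

Since $\delta\ge0$, iteration writes $\gamma$ as a product of at most $\delta(\gamma)+1$ elements of the finite set $\{g\in\Gamma:\ell(g)\le t+c\}$. So $\Gamma$ is $P$-Anosov.

**Assume that $\Gamma$ is $P$-Anosov.** Then $\Gamma$ is word hyperbolic. There is a homeomorphism $\zeta:\partial\Gamma\to\Lambda$ such that, whenever $\gamma_n\to\eta\in\partial\Gamma$, the limit maps of $(\gamma_n)$ have image $\zeta(\eta)$ [KLP2; GGKW, Theorem 5.3].

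We claim that $\ell(g)+\ell(h)-\ell(gh)$ is bounded over all pairs whose word lengths satisfy $|gh|=|g|+|h|$. Otherwise, there are such pairs $g_n,h_n\to\infty$ with limit maps $T,T'$ satisfying $TT'=0$. Pass to a subsequence with $g_n^{-1}\to\eta$ and $h_n\to\eta'$ in $\partial\Gamma$. A geodesic from $g_n^{-1}$ to $h_n$ passes through $1$, so $\eta\ne\eta'$. But $TT'=0$ says that $\zeta(\eta')\subset\zeta(\eta)^\perp$, which contradicts transversality.

Along a word geodesic from $1$ to $\gamma$, the function $\ell$ changes by bounded steps. Choose a vertex $g$ on it with $\ell(g)=t+O(1)$, and put $h=g^{-1}\gamma$. The claim gives (W). ∎
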